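\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{A Harbourne--Huneke containment in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A15; Secondary 13A35, 14C20, 14F18}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gen}[1]{{\langle #1\rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
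\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that the ideal $I$ of any fat point scheme in $\PP^N$, $N\geq 3$,
satisfies $I^{(r(s+N-1))}\subseteq\m^r(I^{(s)})^r$ for all $r,s\geq 1$, in every
characteristic. This answers a question of Harbourne and Huneke for $N\geq 3$;
the containment was known in characteristic zero. The proof combines a bound for
a multi-point Seshadri constant with a division lemma for the Frobenius trace.
We also obtain a larger power of $\m$ in characteristic zero, and a containment
for arbitrary homogeneous radical ideals in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that symbolic powers of ideals of points lie
deep inside ordinary powers, whatever the characteristic of the ground field.
Let $S=\Bbbk[x_0,\ldots,x_N]$, with $\Bbbk$ algebraically closed, and let
$\m=(x_0,\ldots,x_N)$. If $I\subset S$ is a radical ideal of big height $h$, then
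$I^{(r(s+h-1))}\subseteq (I^{(s)})^r$ for all $r,s\geq 1$, by the theorem of
Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HoHu1}. One gains a
single factor $\m$ on the right by increasing the symbolic exponent by one
(see \cite{HoHu2} and \cite{TY}). Harbourne and Huneke \cite[\S 4.2]{HaHu} asked
whether, for ideals of points in $\PP^N$, one gains $r$ such factors without
changing the exponent:
\begin{equation}\label{eq_main}
I^{(r(s+N-1))}\subseteq \m^r\,(I^{(s)})^r .
\end{equation}
They also asked whether $\m^r$ can be replaced by $\m^{r(N-1)}$. These
containments refine the lower bounds for the degrees of singular hypersurfaces
proved by Esnault and Viehweg \cite{EV} and conjectured by Chudnovsky and Demailly.
They have been studied for general points and for various special configurations;
see for example \cite{BCH}, \cite{BGHN} and \cite{Mal}.

Bisui, H\`a and Mahato recently proved (\ref{eq_main}) in characteristic zero,
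together with its analogue for all homogeneous radical ideals of big height
$h\geq 2$ \cite[Theorem~1.5]{BHM}. Their argument uses Nadel vanishing to bound
the degrees of the generators of a multiplier ideal. They ask whether the result
holds in positive characteristic, and whether the power of $\m$ can be raised to
$r(h-1)$. The bound on generators is false for test ideals
(Example~\ref{ex_failure}), so their proof does not carry over.

Our main result, Theorem~\ref{thm_main}, is that (\ref{eq_main}) holds in every
characteristic, for all fat point schemes in $\PP^N$ with $N\geq 3$. We prove two
further containments. In characteristic zero we improve on the exponent $r$: the
ideal of any finite subset of $\PP^N$, $N\geq 3$, satisfies
$$I^{(r(s+N-1))}\subseteq \m^{\,r+\lceil r(N-2)/(s+N-1)\rceil}\,(I^{(s)})^r$$
(Theorem~\ref{thm_zero}). In positive characteristic, every homogeneous radical
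ideal of big height $h\geq 2$ satisfies
$$I^{(r(s+h-1))}\subseteq \m^{\,r-\lfloor (r-1)/h\rfloor}\,(I^{(s)})^r$$
(Theorem~\ref{thm_radical}). For $r\leq h$ this is the full containment of
\cite{BHM}. We do not reach the exponent $r(N-1)$. In positive characteristic we
also leave open the exponent $r$ for $r>h$, when $I$ defines points in the plane
or a scheme of positive dimension.

Here is the idea of the proof of (\ref{eq_main}). Given a form $F$ in the left-hand
side, we split $F^{1/r}$ formally as $F^{t/r}\cdot F^{(1-t)/r}$, where the second
factor has degree less than $1$. Some of the points are already detected by the
test ideal of the first factor. We show that the remaining points have Seshadri
constant at least $r/\deg F$. This lets us place the second factor in an ideal
sheaf that has no divisorial component, has the required multiplicities at the
remaining points, and has no higher cohomology in the relevant degrees. A Koszul
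argument and the Frobenius trace then produce the factors of $\m$.

Several ingredients come from earlier work. The use of subadditivity to compare
symbolic and ordinary powers is due to \cite{ELS}, and for test ideals to
\cite{HY} and \cite{TY}. From \cite{BHM} we take the idea of removing $r$-th powers
from $F$ and converting a bound on degrees of generators into a power of $\m$.
Combining differentiation with B\'ezout's theorem is a classical way to estimate
local positivity (compare \cite{EKL}). Lemma~\ref{lem_fujita} is part of a theorem
of Cutkosky, Ein and Lazarsfeld \cite{CEL}. For the use of the Frobenius trace and
asymptotic vanishing in place of Kodaira-type theorems, see \cite{Kee} and
\cite{MS}.

\section{Admissible forms and a Seshadri bound}

Throughout, $\Bbbk$ is algebraically closed and $N\geq 2$. For a prime
$P\subset S$ and $0\neq F\in S$, we write $\ord_PF$ for the largest $m$ such that
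$F\in P^{(m)}$. By a \emph{derivative} we mean a Hasse derivative, possibly of
order zero. The Zariski--Nagata theorem (see \cite[\S 2.1]{DDGHN}) says that
$F\in P^{(m)}$ if and only if all derivatives of $F$ of order $<m$ lie in $P$.
Consequently, a derivative of order $j$ lowers $\ord_P$ by at most $j$, and for a
form $F$ and homogeneous primes $Q\subseteq P$ we have
$\ord_QF\leq\ord_PF\leq\deg F$.

\begin{defn}\label{def_admissible}
Fix an integer $h\geq 2$. Consider an ideal
$$I=P_1^{(m_1)}\cap\cdots\cap P_l^{(m_l)},\qquad l\geq 1,\quad m_i\geq 1,$$
where the $P_i\neq\m$ are distinct nonzero homogeneous primes of height $\leq h$.
Put $n_i=m_i+h-1$. A nonzero form $F$ is \emph{$r$-admissible} for $I$ (with the
given decomposition) if $\ord_{P_i}F\geq rn_i$ for all $i$. For such a form we write
$$D=\deg F,\qquad \delta=D/r,\qquad k=\lfloor\delta\rfloor,\qquad \theta=\delta-k.$$
Note that $k\geq n_i\geq h$. We say that we are in the \emph{case of points} if
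$h=N$ and each $P_i$ is the ideal of a point $p_i\in\PP^N$. Finally, $I_\gen{e}$
denotes the ideal generated by the forms in $I$ of degree $\leq e$.
\end{defn}

Suppose that $\Bbbk$ has characteristic $p>0$, and let $q$ be a power of $p$. The
trace $\Tr_q\colon S\to S$ is the additive map given by
$$\Tr_q\Bigl(\lambda\prod_jx_j^{\alpha_j}\Bigr)
=\lambda^{1/q}\prod_jx_j^{(\alpha_j+1)/q-1}$$
if $q$ divides every $\alpha_j+1$, and by $0$ on the other terms. We have
$\Tr_q(f^qg)=f\Tr_q(g)$. Forms of degree $q(e+N+1)-(N+1)$ are mapped to forms of
degree $e$, and forms whose degree is not of this shape are mapped to $0$.

\begin{defn}
Let $F$ be a nonzero form and $c>0$ a rational number. In characteristic zero,
$J(F^c)\subseteq S$ is the multiplier ideal of $c\cdot\operatorname{div}(F)$ on
$\operatorname{Spec}S$ (see \cite[Chapter~9]{Laz}). In characteristic $p$ it is
the test ideal (see \cite{HY} and \cite{BMS}): the ideals
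$\Tr_q(F^{\lceil cq\rceil}S)$ increase with $q$, and $J(F^c)$ is their common value
for $q\gg0$. In both cases $J(F^c)$ is homogeneous.
\end{defn}

The following properties are standard.

\begin{lem}\label{lem_standard}
Let $F$ and $G$ be nonzero forms, and let $r\geq 1$.
\begin{enumerate}
\item $F\in J(F^{1/r})^r$.
\item $J\bigl((G^rF)^{1/r}\bigr)\subseteq G\cdot J(F^{1/r})$.
\item If $P$ is a nonzero prime, $m\geq 1$ and $c\cdot\ord_PF\geq m+\hgt P-1$, then
$J(F^c)\subseteq P^{(m)}$.
\end{enumerate}
In characteristic $p$ we also have:
\begin{enumerate}
\setcounter{enumi}{3}
\item If $\ord_Pf\geq q(m+\hgt P-1)$, then $\Tr_q(f)\in P^{(m)}$.
\item $J(F^c)$ is generated in degrees $\leq\lfloor c\deg F\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $J(F^1)=(F)$, (1) follows from subadditivity (\cite{DEL}, \cite{HY}). For (2)
and (3) in characteristic zero, see \cite[\S\S 9.2, 9.3]{Laz}. Assume that the
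characteristic is $p$. Then (2) holds because $G^q$ divides
$G^{r\lceil q/r\rceil}$, and (3) follows from (4).

For (4), let $y_1,\ldots,y_b$ generate $PS_P$, where $b=\hgt P$. If
$\sum\alpha_j\geq q(m+b-1)$, then $\sum\lfloor\alpha_j/q\rfloor\geq m$, hence
$y^\alpha\in(P^mS_P)^{[q]}$. By flatness of Frobenius, $(P^{(m)})^{[q]}$ is
$P$-primary. It therefore contains $f$, and so $\Tr_q(f)\in P^{(m)}$.

For (5), note that $\Tr_q(F^{\lceil cq\rceil}S)$ is generated by the forms
$\Tr_q(F^{\lceil cq\rceil}x^\alpha)$ with $0\leq\alpha_j<q$. These have degree at
most $\lceil cq\rceil\deg F/q$, which is less than $\lfloor c\deg F\rfloor+1$ for
$q\gg0$.
\end{proof}

The next lemma contains the two reductions that we take from \cite{BHM}.

\begin{lem}\label{lem_reduction}
Let $F$ be $r$-admissible for $I$.
\begin{enumerate}
\item If $J(F^{1/r})\subseteq I_\gen{k-j}$ for some $j\geq 0$, then
$F\in\m^{r(j+\theta)}I^r$.
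\item Suppose that $F=G^rF_1$ and $G\notin I$. Then $F_1$ is $r$-admissible for
$$I_1=\bigcap_{i\,:\,m_i>\ord_{P_i}G}P_i^{(m_i-\ord_{P_i}G)},$$
and $GI_1\subseteq I$. Moreover, $\deg F_1/r=k_1+\theta$ with $k_1=k-\deg G$. If
$J(F_1^{1/r})\subseteq (I_1)_\gen{k_1-j}$, then $J(F^{1/r})\subseteq I_\gen{k-j}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), Lemma~\ref{lem_standard}(1) shows that $F$ is a homogeneous combination of
products of $r$ forms in $I$, each of degree $\leq k-j$. The coefficients have
degree at least $D-r(k-j)=r(j+\theta)$. In (2), the last assertion follows from
Lemma~\ref{lem_standard}(2), and the others from the additivity of $\ord_{P_i}$
and of the degree.
\end{proof}

\begin{exmp}\label{ex_failure}
In characteristic zero, if $F$ has no nonconstant $r$-th power as a factor, then
the saturation of $J(F^{1/r})$ is generated in degrees
$\leq\lfloor \deg F/r\rfloor-1$, provided that $\deg F\geq r$. This fails in
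characteristic $p$. Let $g_1,\ldots,g_N$ be general forms of degree $d$, and let
$F=\sum_{j=1}^Nx_jg_j^p$. The partial derivatives of $F$ have no common factor, so
$F$ is squarefree. Since $F^{q/p}=\sum x_j^{q/p}g_j^q$, we get
$J(F^{1/p})=(g_1,\ldots,g_N)$. This ideal is saturated, and its generators have
degree $d=\lfloor\deg F/p\rfloor$.
\end{exmp}

\begin{defn}[\cite{CEL}]
Let $\cI$ be a nonzero ideal sheaf on $\PP^N$, and let $\pi\colon W\to\PP^N$ be
its blow-up. Write $\cI\cdot\cO_W=\cO_W(-E)$, and let $H$ be the pull-back of a
hyperplane. We denote by $\sigma(\cI)$ the least $b\geq 0$ such that $bH-E$ is nef.
\end{defn}

If $\cI$ is generated by forms of degree $\leq d$, then $\sigma(\cI)\leq d$. Since
the blow-up of a product dominates the blow-ups of the factors, we have
$\sigma(\cI\cI')\leq\sigma(\cI)+\sigma(\cI')$. For the ideal sheaf $\cI_A$ of a
finite set $A$, we have $\sigma(\cI_A)\leq b$ if and only if
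$\sum_{x\in A}\mult_xC\leq b\deg C$ for every integral curve $C\subset\PP^N$.

\begin{lem}\label{lem_fujita}
If $b>\sigma(\cI)$, then there is $n_0$ such that $H^j(\PP^N,\cI^n(d))=0$ for all
$j>0$, $n\geq n_0$ and $d\geq bn$.
\end{lem}

\begin{proof}
After decreasing $b$, we may assume that it is rational. As $-E$ is $\pi$-ample,
$bH-E$ is ample. Choose an integer $v>0$ with $vb\in\mathbf{Z}$. For $d\geq bn$,
the divisor $dH-nE$ is the sum of $\lfloor n/v\rfloor(vbH-vE)$ and a nef Cartier
divisor. By Fujita's vanishing theorem \cite{Fuj}, which holds in every
characteristic, it has no higher cohomology once $n$ is large, uniformly in $d$.
For $n\gg0$ we also have $\pi_*\cO_W(-nE)=\cI^n$ and $R^j\pi_*\cO_W(-nE)=0$ for
$j>0$. The lemma follows.
\end{proof}

We now bound the Seshadri constant of the set of points that are no longer detected
when the exponent of $F$ is slightly decreased.

\begin{prop}\label{prop_seshadri}
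In the case of points, let $F$ be $r$-admissible for $I$. Let $t\in(0,1)$ be a
rational number such that $\eta:=(1-t)\delta<1$, and put
$$A=\{p_i\mid J(F^{t/r})\not\subseteq P_i^{(m_i)}\}.$$
Then $\sigma(\cI_A)\leq\delta$.
\end{prop}

\begin{proof}
Let $C$ be an integral curve meeting $A$, and let $Q$ be its homogeneous prime,
which has height $N-1$. Put $b=\ord_QF$ and $c=tb/r$. For every $p_i\in A\cap C$
we have
\begin{equation}\label{eq_c}
c<n_i-1.
\end{equation}
Indeed, otherwise $c\geq m_i+\hgt Q-1$, and Lemma~\ref{lem_standard}(3) would give
$J(F^{t/r})\subseteq Q^{(m_i)}\subseteq P_i^{(m_i)}$.

Some derivative $F'$ of $F$ of order $b$ does not vanish on $C$. It has degree
$r\delta-b$, and multiplicity at least $rn_i-b$ at $p_i$. We apply B\'ezout's
theorem to $F'$ and $C$, and multiply by $t/r$, to obtain
\begin{equation}\label{eq_bezout}
\sum_{p_i\in A\cap C}(tn_i-c)\mult_{p_i}C\leq(t\delta-c)\deg C.
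\end{equation}
By (\ref{eq_c}) and $\delta\geq n_i$, we have $t\delta-c>1-\eta>0$. Using
(\ref{eq_c}) again,
$$\delta(tn_i-c)-(t\delta-c)=t\delta(n_i-1)-c(\delta-1)\geq(n_i-1)(1-\eta)>0.$$
Thus each coefficient on the left of (\ref{eq_bezout}) is at least
$(t\delta-c)/\delta$. It follows that $\sum_{x\in A}\mult_xC\leq\delta\deg C$.
\end{proof}

\section{The division lemma and applications}

In the next lemma and the proposition that follows it, $\Bbbk$ has characteristic
$p>0$, and $q$ denotes a power of $p$.

\begin{lem}[Division lemma]\label{lem_division}
Let $F$ be a form of degree $D$, and let $u,n,k\geq 0$ be integers such that
$uD+N+1\leq kq$. Let $\cB$ be an ideal sheaf on $\PP^N$ with
$F^n\in H^0(\cB(nD))$, and suppose that
\begin{equation}\label{eq_vanishing}
H^j(\PP^N,\cB(d))=0\quad\text{for all}\ \ 1\leq j\leq N\ \ \text{and}\ \ d\geq(N-j)q.
\end{equation}
Then every form $g$ of degree $k$ in $\Tr_q(F^{u+n}S)$ can be written as
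$$g=\sum_{\nu=0}^Nx_\nu\Tr_q(F^uQ_\nu),$$
where the $Q_\nu$ are global sections of one twist of $\cB$.
\end{lem}

\begin{proof}
We can write $g=\Tr_q(F^uQ)$, where $Q$ is a form divisible by $F^n$, of degree
$$d_0=q(k+N+1)-(N+1)-uD\geq(N+1)q.$$
In particular, $Q\in H^0(\cB(d_0))$. The Koszul complex of $x_0^q,\ldots,x_N^q$ is a
bounded exact complex of vector bundles on $\PP^N$, so it stays exact after
tensoring with $\cB(d_0)$:
$$0\to\cB(d_0-(N+1)q)\to\cdots\to\cB(d_0-2q)^{\oplus\binom{N+1}{2}}
\to\cB(d_0-q)^{\oplus(N+1)}\to\cB(d_0)\to0.$$
By (\ref{eq_vanishing}), we have $H^j(\cB(d_0-(j+1)q))=0$ for $1\leq j\leq N$.
Hence the last map is surjective on global sections, and $Q=\sum x_\nu^qQ_\nu$ with
$Q_\nu\in H^0(\cB(d_0-q))$. It remains to multiply by $F^u$ and apply $\Tr_q$.
\end{proof}

\begin{prop}\label{prop_key}
Let $F$ be $r$-admissible for $I$. Suppose that every irreducible factor of $F$
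occurs with exponent at most $a$, where $1\leq a\leq r$ is an integer. Then
$J(F^{1/r})\subseteq I_\gen{k-1}$ in each of the following situations:
\begin{enumerate}
\item[(i)] we are in the case of points, and $N\geq 3$;
\item[(ii)] $\theta<1-\dfrac{a}{hr}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem_standard}(3) and (5), the ideal $J(F^{1/r})$ is contained in $I$
and is generated in degrees $\leq k$. It is therefore enough to show that every form
$g\in J(F^{1/r})$ of degree $k$ lies in $\m I$.

Let $\cD$ be the ideal sheaf generated by the derivatives of $F$ of order $\leq a$.
It contains $F$, and $\sigma(\cD)\leq D$. Its generators have order at least
$rn_i-a$ along $P_i$. Since $F$ has order $\leq a$ along every prime of height one,
the zero locus of $\cD$ has codimension at least two.

Choose a rational number $\eta$ with $\theta<\eta<1$. In (ii) we also require
$\eta<1-a/(hr)$. Put $t=1-\eta/\delta$, so that $t\in(0,1)$ and $t\delta<k$. Let
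$w=hr-a>0$. For each $q$, let $n$ be the largest multiple of $w$ that is at most
$(1-t)q/r$, and let $u=\lceil q/r\rceil-n$. Then $u\geq\lceil tq/r\rceil$, and as
$q\to\infty$ we have
$$n\to\infty,\qquad nD/q\to\eta,\qquad uD/q\to t\delta<k.$$
Thus for $q\gg0$ we have $uD+N+1\leq kq$ and $J(F^{1/r})=\Tr_q(F^{u+n}S)$.

In each situation we construct a sheaf $\cB$ to which Lemma~\ref{lem_division}
applies. Its zero locus will have codimension at least two. This gives
$H^N(\cB(d))\simeq H^N(\cO_{\PP^N}(d))=0$ for $d\geq 0$, so that only the cases
$j\leq N-1$ of (\ref{eq_vanishing}) need to be checked.

\smallskip
(i) Let $A$ be the set associated to $t$ in Proposition~\ref{prop_seshadri}, and put
$$\cB=\cD^n\cap\bigcap_{p_i\in A}\cI_{p_i}^{\,nrn_i}.$$
Then $F^n\in H^0(\cB(nD))$. Since $a\leq r$, we have
$\cD\subseteq\cI_{p_i}^{\,r(n_i-1)}$. This gives inclusions
\begin{equation}\label{eq_sandwich}
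(\cD\cdot\cI_A^{\,r})^n\subseteq\cB\subseteq\cD^n,
\end{equation}
and both quotients are supported on the finite set $A$.

The second inclusion shows that $H^j(\cB(d))\simeq H^j(\cD^n(d))$ for $j\geq 2$.
We have $\sigma(\cD)\leq D$ and $q/n\to D/\eta>D$. By Lemma~\ref{lem_fujita}, these
groups vanish for $q\gg0$ and all $d\geq q$. This proves (\ref{eq_vanishing}) for
$2\leq j\leq N-1$.

The first inclusion shows that $H^1(\cB(d))$ is a quotient of
$H^1((\cD\cdot\cI_A^{\,r})^n(d))$. Proposition~\ref{prop_seshadri} gives
$$\sigma(\cD\cdot\cI_A^{\,r})\leq D+r\delta=2D.$$
By Lemma~\ref{lem_fujita}, we get $H^1(\cB(d))=0$ for $q\gg0$ and all $d\geq 2q$.
Since $N-1\geq 2$, this proves (\ref{eq_vanishing}) for $j=1$.

Lemma~\ref{lem_division} now gives $g=\sum x_\nu g_\nu$, where
$g_\nu=\Tr_q(F^uQ_\nu)$. If $p_i\notin A$, then
$$g_\nu\in\Tr_q(F^{\lceil tq/r\rceil}S)\subseteq J(F^{t/r})\subseteq P_i^{(m_i)}.$$
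If $p_i\in A$, then $\ord_{P_i}Q_\nu\geq nrn_i$, and therefore
\begin{equation}\label{eq_order}
\ord_{P_i}(F^uQ_\nu)\geq(u+n)rn_i\geq qn_i.
\end{equation}
Hence $g_\nu\in P_i^{(m_i)}$ by Lemma~\ref{lem_standard}(4). We conclude that all
$g_\nu$ lie in $I$, so $g\in\m I$.

\smallskip
(ii) Let $\mathcal{C}$ be the ideal sheaf generated by $F^w$ and $\cD^{hr}$, and put
$\cB=\mathcal{C}^{n/w}$. Again $F^n\in H^0(\cB(nD))$. The sheaf $\mathcal{C}$ is
generated by forms of degree $\leq hrD$, and
$$\frac{q}{n/w}\longrightarrow\frac{wD}{\eta}>hrD$$
by the choice of $\eta$. By Lemma~\ref{lem_fujita}, the sheaf $\cB(d)$ has no higher
cohomology for $q\gg0$ and all $d\geq q$. Hence (\ref{eq_vanishing}) holds, and
$g=\sum x_\nu\Tr_q(F^uQ_\nu)$ as in Lemma~\ref{lem_division}.

Since $n_i\geq h$, we have $hr(rn_i-a)\geq wrn_i$. Thus the generators of
$\mathcal{C}$ have order at least $wrn_i$ along $P_i$. As $P_i\neq\m$, it follows
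that $\ord_{P_i}Q_\nu\geq nrn_i$. Therefore (\ref{eq_order}) holds for every $i$,
and we obtain $g\in\m I$ as before.
\end{proof}

In order to remove the hypothesis on the factors of $F$, we need a substitute for
Euler's formula.

\begin{cor}\label{cor_euler}
In positive characteristic, every form $G$ that is $1$-admissible for $I$ lies in
$\m I$.
\end{cor}

\begin{proof}
Write $G=G_1G_0$, where $G_0$ is the product of the distinct irreducible factors of
$G$. If $G_1\in I$, we are done. Otherwise Lemma~\ref{lem_reduction}(2) shows that
$G_0$ is $1$-admissible for an ideal $I_1$ with $G_1I_1\subseteq I$.
Proposition~\ref{prop_key}(ii) applies to $G_0$, with $r=a=1$ and $\theta=0$. Since
$G_0\in J(G_0^1)$, it gives $G_0\in\m I_1$. Hence $G\in\m I$.
\end{proof}

\begin{prop}\label{prop_general}
In positive characteristic, let $F$ be any form that is $r$-admissible for $I$.
Suppose that we are in the case of points with $N\geq 3$, or that
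$\theta<1-\frac{r-1}{hr}$. Then $J(F^{1/r})\subseteq I_\gen{k-1}$, and therefore
$F\in\m^rI^r$.
\end{prop}

\begin{proof}
Write $F=G^rF_1$, where every irreducible factor of $F_1$ has exponent $\leq r-1$.
If $G\notin I$, then $F_1$ is $r$-admissible for the ideal $I_1$ of
Lemma~\ref{lem_reduction}(2). In particular $F_1$ is nonconstant, so $r\geq 2$. We
apply Proposition~\ref{prop_key} to $F_1$ with $a=r-1$, and conclude by
Lemma~\ref{lem_reduction}(2).

Suppose now that $G\in I$. Since $J(F^{1/r})\subseteq(G)$, it suffices to show that
$G\in I_\gen{k-1}$. This is clear if $\deg G\leq k-1$. Otherwise $\deg G=k$, and
$\ord_{P_i}F_1\leq\deg F_1<r$ for all $i$. This forces $\ord_{P_i}G\geq n_i$, so
$G\in\m I$ by Corollary~\ref{cor_euler}, as required.

The last assertion follows from Lemma~\ref{lem_reduction}(1).
\end{proof}

\begin{thm}\label{thm_main}
Let $N\geq 3$, and let $\Bbbk$ have arbitrary characteristic. If $P_1,\ldots,P_l$ are
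the ideals of distinct points of $\PP^N$ and $I=\bigcap_iP_i^{m_i}$, with
$m_i\geq 1$, then
$$\bigcap_iP_i^{\,r(m_i+N-1)}\subseteq\m^rI^r\quad\text{for all}\ \ r\geq 1.$$
In particular, $I^{(r(s+N-1))}\subseteq\m^r(I^{(s)})^r$ for all $r,s\geq 1$.
\end{thm}

\begin{proof}
The nonzero forms in the left-hand side are the $r$-admissible ones. In positive
characteristic the inclusion is therefore given by Proposition~\ref{prop_general}.
In characteristic zero it follows from Theorem~\ref{thm_zero} below. For the last
assertion, apply the inclusion to $I^{(s)}=\bigcap_iP_i^{sm_i}$, and note that
$m_i(s+N-1)\geq sm_i+N-1$.
\end{proof}

\begin{thm}\label{thm_radical}
Suppose that $\Bbbk$ has positive characteristic. If $I\subset S$ is a homogeneous
radical ideal of big height $h\geq 2$, then for all $r,s\geq 1$ we have
$$I^{(r(s+h-1))}\subseteq\m^{\,r-\lfloor(r-1)/h\rfloor}\,(I^{(s)})^r.$$
\end{thm}

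\begin{proof}
The case $I=\m$ is clear. Otherwise, every nonzero form $F$ in the left-hand side is
$r$-admissible for $I^{(s)}$. If $\theta<1-\frac{r-1}{hr}$, we apply
Proposition~\ref{prop_general}. If not, the integer $r\theta$ is at least
$r-\lfloor(r-1)/h\rfloor$. By Lemma~\ref{lem_standard}(3) and (5), we have
$J(F^{1/r})\subseteq(I^{(s)})_\gen{k}$. Lemma~\ref{lem_reduction}(1) then gives
$F\in\m^{r\theta}(I^{(s)})^r$.
\end{proof}

In characteristic zero, Proposition~\ref{prop_seshadri} can be combined with
vanishing theorems to go beyond the exponent $r$.

\begin{thm}\label{thm_zero}
Let $I=\bigcap_iP_i^{m_i}$ be as in Theorem~\ref{thm_main}, with $N\geq 3$, and
suppose that $\Bbbk$ has characteristic zero. If $\mu=\max_i(m_i+N-1)$, then
$$\bigcap_iP_i^{\,r(m_i+N-1)}\subseteq\m^{\,r+\lceil r(N-2)/\mu\rceil}\,I^r
\quad\text{for all}\ \ r\geq 1.$$
In particular, if $I$ is radical, then
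$I^{(Nr)}\subseteq\m^{\lceil 2r(N-1)/N\rceil}I^r$.
\end{thm}

\begin{proof}
Let $F$ be $r$-admissible for $I$. We claim that
\begin{enumerate}
\item[(a)] $J(F^{1/r})\subseteq I_\gen{k-1}$;
\item[(b)] if $\theta\mu<N-2$, then $J(F^{1/r})\subseteq I_\gen{k-2}$.
\end{enumerate}
By Lemma~\ref{lem_reduction}(1), the claim gives $F\in\m^{2r}I^r$ if
$\theta\mu<N-2$. Otherwise it gives $F\in\m^{r+r\theta}I^r$, with
$r\theta\geq\lceil r(N-2)/\mu\rceil$. Since $\mu\geq N$, the theorem follows.

Write $F=G^rF_1$, where every irreducible factor of $F_1$ has exponent $<r$, and let
$k_1=k-\deg G=\lfloor\deg F_1/r\rfloor$. Suppose first that $G\in I$. As
$J(F^{1/r})\subseteq(G)$, it is enough to show that $G\in I_\gen{k-2}$. This is clear
if $k_1\geq 2$. If $k_1\leq 1$, then $\ord_{P_i}G\geq n_i-k_1\geq m_i+2-k_1$. The
derivatives of $G$ of order $2-k_1$ therefore lie in $I$. They have degree $k-2$, and
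by Euler's formula $G$ lies in the ideal that they generate.

If $G\notin I$, then by Lemma~\ref{lem_reduction}(2) we may replace $F$ and $I$ by
$F_1$ and $I_1$. This does not change $\theta$ and does not increase $\mu$. We may
thus assume that the divisor $\Delta=\frac1r\operatorname{div}(F)$ on $\PP^N$
satisfies $\lfloor\Delta\rfloor=0$.

For rational $0<t\leq 1$, the multiplier ideal sheaf $\cJ(t\Delta)$ is the sheaf
associated to $J(F^{t/r})$, and its zero locus has codimension at least two. Together
with Nadel vanishing \cite[Theorem~9.4.8]{Laz}, this gives
\begin{equation}\label{eq_nadel}
\begin{aligned}
H^j(\cJ(t\Delta)(d))&=0&&\text{for}\ j>0\ \text{and}\ d+N+1>t\delta,\\
H^N(\cJ(t\Delta)(d))&=0&&\text{for}\ d\geq-N.
\end{aligned}
\end{equation}
Taking $t=1$, we see as in \cite{BHM} that $\cJ(\Delta)$ is $(k-1)$-regular. Its
saturated ideal contains $J(F^{1/r})$, is contained in $I$, and is generated in
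degrees $\leq k-1$. This proves (a).

For (b), choose a rational $\eta>\theta$ with $\eta\mu<N-2$, and put
$t=1-\eta/\delta$. Then $\eta<1$ and $t\delta<k$. Let
$\cI'=\cJ(t\Delta)\cap\widetilde I$. Since $\cJ(\Delta)\subseteq\cI'\subseteq\widetilde I$,
it suffices to show that $\cI'$ is $(k-2)$-regular. The quotient $\cJ(t\Delta)/\cI'$
has finite support, so (\ref{eq_nadel}) gives $H^j(\cI'(k-2-j))=0$ for $j\geq 2$. It
remains to show that $H^1(\cI'(k-3))=0$.

Let $A$ be as in Proposition~\ref{prop_seshadri}, and let $\epsilon=(1-t)\mu$. Take a
log resolution $\pi\colon Y\to\PP^N$ of $\Delta$ and $\cI_A$, write
$\cI_A\cdot\cO_Y=\cO_Y(-E)$, and consider the mixed multiplier ideal
$$\cJ'=\pi_*\cO_Y\bigl(K_{Y/\PP^N}-\lfloor t\pi^*\Delta+\epsilon E\rfloor\bigr).$$
It is contained in $\cJ(t\Delta)$, with equality away from $A$. For $p_i\in A$ we have
$t\mult_{p_i}\Delta+\epsilon\geq n_i$. Considering the exceptional divisor of the
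blow-up of $p_i$, which has discrepancy $N-1$, we get
$\cJ'\subseteq\cI_{p_i}^{\,m_i}$. By the definition of $A$, it follows that
$\cJ'\subseteq\cI'$, and the quotient has finite support.

If $H$ is the pull-back of a hyperplane to $Y$, then
$$(k+N-2-t\delta)H-\epsilon E
=\epsilon(\delta H-E)+\bigl(k-t\delta+N-2-\eta\mu\bigr)H.$$
The first summand is nef by Proposition~\ref{prop_seshadri}, and the second is a
positive multiple of $H$. The sum is therefore nef and big. Kawamata--Viehweg
vanishing and local vanishing (see \cite[\S\S 9.1, 9.4]{Laz}) give
$H^1(\cJ'(k-3))=0$. Since $H^1(\cI'(k-3))$ is a quotient of this group, (b) follows.
\end{proof}

\begin{rem}
In positive characteristic, the hypothesis $N\geq 3$ of Theorem~\ref{thm_main} is used
only once. The first inclusion in (\ref{eq_sandwich}) gives $H^1(\cB(d))=0$ for
$d\geq 2q$, while Lemma~\ref{lem_division} requires this for $d\geq(N-1)q$. For finite
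subsets of the plane, Theorem~\ref{thm_radical} gives the exponent
$\lfloor r/2\rfloor+1$ in place of $r$.
\end{rem}

\begin{question}
In positive characteristic, does $I^{(2r)}\subseteq\m^rI^r$ hold for the ideal of every
finite subset of $\PP^2$ and every $r\geq 3$?
\end{question}

\end{document}
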